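\documentclass[a4paper,11pt]{article}
\usepackage{amsmath,amsthm,amssymb}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lma}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{prp}[thm]{Proposition}
\newtheorem{clm}[thm]{Claim}
\newtheorem{qns}[thm]{Question}

\numberwithin{equation}{section}
\def\eps{\varepsilon}
\DeclareMathOperator{\val}{val}
\DeclareMathOperator{\Fac}{Factor}

\title{$F$-factors in quasirandom hypergraphs of every uniformity}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Lenz and Mubayi asked for which $k$-graphs $F$ every large quasirandom $k$-graph of order $n$, with positive density, minimum degree $\Omega(n^{k-1})$ and $n$ divisible by $|V(F)|$, has an $F$-factor.
They showed that linear $k$-graphs have this property.
Ding, Han, Sun, Wang and Zhou answered the question for $3$-graphs and for $k$-partite $k$-graphs.

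In this paper, we answer it for all $k$ and all $F$, in terms of an ordering and a colouring of $V(F)$.
More generally, we obtain such a characterisation for quasirandomness with respect to $j$-sets, for each $1\le j<k$.
The proof combines the absorption technique of Lo and Markstr\"om with a new embedding lemma.
In addition, we determine the $k$-graphs whose $j$-uniform Tur\'an density is zero, extending a theorem of Reiher, R\"odl and Schacht from $j=k-2$ to all~$j$.
\end{abstract}

\section{Introduction} \label{sec:intro}

An \emph{$F$-factor} in a graph $G$ is a collection of vertex-disjoint copies of $F$ that together cover $V(G)$.
By the Hajnal--Szemer\'edi theorem~\cite{HS}, minimum degree $(1-1/t)n$ forces a $K_t$-factor in a graph of order $n$ with $t|n$.
Much less is needed when the edges are evenly spread.
If any two large vertex sets span a positive density of edges, then any linear minimum degree forces an $F$-factor for every fixed $F$, subject to divisibility; this follows from the blow-up lemma~\cite{KSS}.
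We study the corresponding problem for hypergraphs, where the answer depends on~$F$.

A \emph{$k$-graph} $H$ has a vertex set $V=V(H)$ and a set $E(H)$ of $k$-subsets of~$V$, called edges.
Its minimum vertex degree is denoted by $\delta_1(H)$.
We write $\vec E(H)$ for the set of tuples in $V^k$ whose entries form an edge.
For $x\in V^k$ and $J\subseteq[k]=\{1,\dots,k\}$, let $x_J$ be the subtuple of $x$ indexed by~$J$.
Let $1\le j<k$.
A $k$-graph $H$ of order $n$ is \emph{$(p,\mu,j)$-dense} if, whenever a set $G_J\subseteq V^j$ is given for each $j$-set $J\subseteq[k]$, we have
\begin{align}
|\mathcal K\cap \vec E(H)|\ge p|\mathcal K|-\mu n^k,
\quad\text{where }\mathcal K=\{x\in V^k: x_J\in G_J\text{ for all }J\}. \label{eqn:dense}
\end{align}
For $j=1$, the sets $\mathcal K$ are the products $X_1\times\dots\times X_k$, and this is the notion of quasirandomness used by Lenz and Mubayi~\cite{LM1}.

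Let $\Fac(k,j)$ be the family of $k$-graphs $F$ with the following property.
For all $p,\alpha>0$ there are $\mu>0$ and $n_0$ such that every $(p,\mu,j)$-dense $k$-graph $H$ of order $n\ge n_0$, with $\delta_1(H)\ge\alpha n^{k-1}$ and $n$ divisible by $|V(F)|$, has an $F$-factor.

\begin{qns}[{Lenz and Mubayi~\cite[Problem 2]{LM1}}] \label{qns:LM}
Which $k$-graphs belong to $\Fac(k,1)$?
\end{qns}

Lenz and Mubayi proved that $\Fac(k,1)$ contains every linear $k$-graph, that is, every $k$-graph in which two edges share at most one vertex.
They also showed that the complete $3$-partite $3$-graph $K_{2,2,2}$ is not in $\Fac(3,1)$.
In~\cite{LM2} they gave sufficient conditions for $F$-factors under other notions of quasirandomness.
Ding, Han, Sun, Wang and Zhou~\cite{D1} reduced Question~\ref{qns:LM} to the problem of covering each vertex by a copy of~$F$.
They then answered it when $k=3$ and when $F$ is $k$-partite.
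Their result for $k=3$ builds on the work of Reiher, R\"odl and Schacht~\cite{RRS} on $3$-graphs of uniform Tur\'an density zero.
To our knowledge, the question has remained open for every $k\ge4$.

To state the answer, fix a linear order on $V(F)$.
For edges $e$ and $f$, let $\theta_{e,f}:e\to f$ be the increasing bijection.
The order is \emph{$j$-aligned} if $\theta_{e,f}$ fixes every vertex of $e\cap f$ whenever $|e\cap f|>j$.
For $k=3$ and $j=1$, this is the condition of~\cite{RRS}.
A colouring of $V(F)$ is \emph{compatible} with a $j$-aligned order if $\theta_{e,f}$ preserves colours whenever $|e\cap f|>j$.
A vertex set is \emph{rainbow} if its vertices have distinct colours.
We say that $F$ is \emph{$j$-admissible} if it has a $j$-aligned order and a compatible colouring $\psi:V(F)\to[k]$ such that
\begin{itemize}
\item[(A1)] exactly one vertex $v$ has colour $k$, and
\item[(A2)] every edge containing $v$ is rainbow.
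\end{itemize}

\begin{thm} \label{thm:main}
Let $k\ge3$ and $1\le j<k$.
A $k$-graph belongs to $\Fac(k,j)$ if and only if it is $j$-admissible.
\end{thm}

The case $j=1$ settles Question~\ref{qns:LM}.
In two situations the criterion becomes particularly simple.
Part~(i) below is due to~\cite{D1} when $j=1$.

\begin{cor} \label{cor:main}
Let $k\ge 3$ and $1\le j<k$, and let $F$ be a $k$-graph.
\begin{itemize}
\item[\rm(i)] If $F$ is $k$-partite, then $F\in\Fac(k,j)$ if and only if there is a vertex $v$ such that $|e\cap f|\le j$ for all edges $e,f$ with $v\in e\setminus f$.
\item[\rm(ii)] $F\in\Fac(k,k-1)$ if and only if the link $\{e\setminus\{v\}:v\in e\in E(F)\}$ of some vertex $v$ is $(k-1)$-partite.
\end{itemize}
\end{cor}

We find the factors by the absorption technique of R\"odl, Ruci\'nski and Szemer\'edi~\cite{RRSz}, in the form developed by Lo and Markstr\"om~\cite{LoM}.
Let $F$ have order $t$ and let $H$ have order~$n$.
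For distinct $x,y\in V$, an \emph{$(x,y)$-connector of length $i$} is a set $S\subseteq V\setminus\{x,y\}$ of size $it-1$ such that $S\cup\{x\}$ and $S\cup\{y\}$ both span $F$-factors.
If there are at least $\eta n^{it-1}$ of these, then $x$ and $y$ are \emph{$(F,i,\eta)$-close}.
If this holds for every pair of distinct vertices, then $H$ is \emph{$(F,i,\eta)$-closed}.

\begin{lma}[{Absorption lemma~\cite[Lemma 1.1]{LoM}}] \label{lma:absorb}
For all $t\ge2$, $i\ge1$ and $\eta>0$ there are $\gamma>0$ and $n_0$ with the following property.
If $F$ has order $t$ and $H$ is $(F,i,\eta)$-closed of order $n\ge n_0$, then there is a set $U\subseteq V$ of size divisible by $t$ such that $H[U\cup W]$ has an $F$-factor whenever $W\subseteq V\setminus U$, $|W|\le\gamma n$ and $t$ divides~$|W|$.
\end{lma}

We will show that if $F$ is $j$-admissible, then the hosts in the definition of $\Fac(k,j)$ are closed.
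The connectors are assembled from copies of $F$ in prescribed positions, and most of the work lies in finding these copies.

The same argument yields a Tur\'an-type result.
Call $H$ \emph{weakly $(p,\mu,j)$-dense} if \eqref{eqn:dense} holds whenever all the $G_J$ equal one set that is invariant under permuting coordinates.
The \emph{$j$-uniform Tur\'an density} $\pi_j(F)$ is the supremum of those $p$ for which there are arbitrarily large $F$-free weakly $(p,\mu,j)$-dense $k$-graphs for every $\mu>0$.
Reiher, R\"odl and Schacht~\cite{RRS} proved the case $j=k-2$ of the next theorem.

\begin{thm} \label{thm:turan}
Let $k\ge3$ and $1\le j<k$, and let $F$ be a $k$-graph with at least one edge.
Then $\pi_j(F)=0$ if and only if $F$ has a $j$-aligned order.
\end{thm}

\section{Layout of the paper and preliminaries} \label{sec:prelim}

The rest of this section collects our tools.
In Section~\ref{sec:construction}, we show that admissibility is necessary.
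In Section~\ref{sec:factors}, we state the embedding lemma and use it to show that admissibility is sufficient.
The embedding lemma is proved in Section~\ref{sec:embed}.
Theorem~\ref{thm:turan} is proved in Section~\ref{sec:turan}, and Corollary~\ref{cor:main} in Section~\ref{sec:remarks}.

\subsection{Notation}

From now on $k\ge3$ and $1\le j<k$ are fixed, and all constants may depend on them.
We write \emph{aligned} and \emph{admissible} for $j$-aligned and $j$-admissible.
For sets of integers, $N<N'$ means that every element of $N$ is less than every element of~$N'$.

Let $N$ be a finite ordered set.
We denote by $\mathcal R(N)$ the family of non-empty subsets of $N$ of size at most~$k$.
If $S=\{s_1<\dots<s_i\}\subseteq N$ and $J\subseteq[i]$, then $S_J=\{s_a:a\in J\}$.
For $\xi\in[0,1]^{\mathcal R(N)}$ and an $i$-set $S\in\mathcal R(N)$, put
\begin{align*}
\xi|_S=(\xi_{S_J})_{J\in\mathcal R([i])}\in[0,1]^{\mathcal R([i])}.
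\end{align*}
Let $\mathcal J=\{J\subseteq[k]:|J|>j\}$ and $\Omega=[0,1]^{\mathcal J}$.
All unit cubes carry Lebesgue measure.

\subsection{$(F,i,\eta)$-close}

The following lemma builds long connectors from short ones.
It is a variant of the bridge lemma of~\cite{LoM}, and gadgets of this kind also underlie lattice-based absorption~\cite{Han}.

\begin{lma} \label{lma:exchange}
Let $F$ have order $t$, let $i,m\ge1$ with $t|(m+1)$, and let $\eps,\eta>0$.
There is $\eta'>0$ such that the following holds for every $k$-graph $H$ of large order~$n$.
Let $x,y\in V$, and suppose that at least $\eps n^{2m}$ tuples $(x_1,\dots,x_m,y_1,\dots,y_m)$ satisfy these conditions:
\begin{itemize}
\item[\rm(a)] $\{x,x_1,\dots,x_m\}$ and $\{y,y_1,\dots,y_m\}$ are disjoint $(m+1)$-sets, each spanning an $F$-factor;
\item[\rm(b)] $x_l$ and $y_l$ are $(F,i,\eta)$-close for all $l\in[m]$.
\end{itemize}
Then $x$ and $y$ are $(F,mi+(m+1)/t,\eta')$-close.
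\end{lma}

\begin{proof}
Fix such a tuple.
For $l=1,\dots,m$ in turn, choose an $(x_l,y_l)$-connector $S_l$ of length $i$ that avoids $x$, $y$, the tuple and the earlier connectors.
Only a bounded number of vertices is excluded, so there are at least $\eta n^{it-1}/2$ choices each time.
Let $S$ be the union of the sets $S_l\cup\{x_l,y_l\}$.
Then $S\cup\{x\}$ is partitioned into $\{x,x_1,\dots,x_m\}$ and the sets $S_l\cup\{y_l\}$, so it spans an $F$-factor.
By symmetry, so does $S\cup\{y\}$.
Hence $S$ is an $(x,y)$-connector of size $m(it+1)$, which corresponds to the stated length.
Each $S$ arises at most $(m(it+1))!$ times, so we may take $\eta'=\eps(\eta/2)^m/(m(it+1))!$.
\end{proof}

\subsection{Some analytic facts}

We begin with a standard consequence of Jensen's inequality.

\begin{prp} \label{prp:jensen}
Let $P_1,\dots,P_c$ be disjoint non-empty sets of size at most~$m$.
To each non-empty $I\subseteq\bigcup_aP_a$ with at most one element in each $P_a$, attach a random variable $Z_I$ whose distribution depends only on which parts $I$ meets.
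Suppose that these variables are independent.
Each transversal $T$ of $P_1,\dots,P_c$ is declared good or not by applying one fixed measurable rule to $(Z_I)_{I\subseteq T}$, where each $I$ is indexed by the parts it meets.
If a transversal is good with probability at least $p$, then all transversals are good with probability at least $p^{m^c}$.
\end{prp}

\begin{proof}
Start with one element in each part, and enlarge the parts to their full sizes one at a time.
When enlarging $P_a$, condition on the variables $Z_I$ with $I\cap P_a=\emptyset$.
The events that all current transversals through $u$ are good, for $u\in P_a$, are then independent and equally likely.
By Jensen's inequality, the new probability that all transversals are good is at least the $m$th power of the old one.
\end{proof}

The next fact is a form of weak regularity, compare~\cite{FK}.

\begin{prp} \label{prp:cluster}
For every $\eps>0$ there is an integer $C(\eps)$ with the following property.
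Let $Y,Y'$ be probability spaces, let $R:Y\times Y'\to[0,1]$ be measurable, and write $Rg(y')=\int R(y,y')g(y)\,dy$.
Then the measurable functions $g:Y\to[0,1]$ can be divided into at most $C(\eps)$ classes so that $\|Rg-Rg'\|_1\le\eps$ whenever $g$ and $g'$ lie in the same class.
\end{prp}

\begin{proof}
The operator $R:L^2(Y)\to L^2(Y')$ has Hilbert--Schmidt norm at most~$1$.
Keeping only its singular values above $\eps/2$ gives an operator $R_0$ of rank at most $4/\eps^2$, with $\|R_0\|\le1$ and $\|R-R_0\|\le\eps/2$.
Partition the unit ball of the range of $R_0$ into a bounded number of sets of diameter at most $\eps/2$, and classify $g$ by the set containing $R_0g$.
Since $\|g-g'\|_2\le1$, two functions in one class satisfy $\|Rg-Rg'\|_1\le\|Rg-Rg'\|_2\le\eps$.
\end{proof}

We also use Hilbert's inequality (see~\cite{HLP}).
It implies that, for all numbers $g_1,\dots,g_\ell,h_1,\dots,h_\ell\in[0,1]$,
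\begin{align}
\Big|\sum_{r\ne r'}\frac{g_rh_{r'}}{r'-r}\Big|\le\pi\ell. \label{eqn:hilbert}
\end{align}

\subsection{Limits of hypergraphs} \label{sec:limits}

We recall the setting of Elek and Szegedy~\cite{ES}.
Let $V_1,V_2,\dots$ be finite sets whose sizes tend to infinity, and let $\mathbf X$ be their ultraproduct along a non-principal ultrafilter.
For each $m$ there is a probability measure $\lambda$ on $\mathbf X^m$, the Loeb measure, under which the ultraproduct of sets $A_s\subseteq V_s^m$ has measure equal to the ultralimit of $|A_s|/|V_s|^m$.
Every measurable set differs from such an ultraproduct by a null set.
Coordinate projections and permutations preserve measure.
The next statement is the Euclidean correspondence theorem of~\cite{ES}, combined with the lemma on liftings from the same paper.

\begin{thm}[Elek and Szegedy~\cite{ES}] \label{thm:ES}
Let $\mathcal A$ be a finite family of measurable subsets of $\mathbf X^k$.
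There are measurable functions $\phi_i:\mathbf X^i\to[0,1]$, $i\in[k]$, such that the maps
\begin{align*}
\Phi:\mathbf X^m\to[0,1]^{\mathcal R([m])},\qquad \Phi(x)=\big(\phi_{|I|}(x_I)\big)_{I\in\mathcal R([m])},
\end{align*}
are measure preserving for all $m$, and each $A\in\mathcal A$ differs by a null set from $\Phi^{-1}(B)$ for some Borel set $B\subseteq[0,1]^{\mathcal R([k])}$.
\end{thm}

The family $\mathcal A$ may also contain sets $A\subseteq\mathbf X^i$ with $i<k$, in which case $B\subseteq[0,1]^{\mathcal R([i])}$.
To see this, apply the theorem to $A\times\mathbf X^{k-i}$ and obtain a set~$B'$.
For a random $(x,y,y')\in\mathbf X^{2k-i}$ with $x\in\mathbf X^i$ and $y,y'\in\mathbf X^{k-i}$, we almost surely have
\begin{align*}
\mathbf 1_A(x)=\mathbf 1_{B'}(\Phi(x,y))=\mathbf 1_{B'}(\Phi(x,y')).
\end{align*}
The last two variables are conditionally independent given $\Phi(x)$.
So $\mathbf 1_A(x)$ is almost surely a Borel function of $\Phi(x)$.

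A point $\xi$ is a \emph{density point} of $B$ if, among the points of the unit cube within $\ell_\infty$-distance $\rho$ of $\xi$, the proportion lying in $B$ tends to $1$ as $\rho\to0$.
By Lebesgue's density theorem, we may delete a null set from $B$ so that all its points are density points.
We then say that $B$ \emph{represents}~$A$.
The following observation is the one used in~\cite{ES} to prove the removal lemma.

\begin{prp} \label{prp:point}
Let $\mathcal S\subseteq\mathcal R([m])$, and for each $S\in\mathcal S$ let $B_S$ represent $A_S\subseteq\mathbf X^{|S|}$, all with the same~$\Phi$.
If some $\xi\in[0,1]^{\mathcal R([m])}$ satisfies $\xi|_S\in B_S$ for all $S\in\mathcal S$, then $\{x\in\mathbf X^m:x_S\in A_S\text{ for all }S\in\mathcal S\}$ has positive measure.
\end{prp}

\begin{proof}
Choose $\xi'$ uniformly among the points of the cube within $\ell_\infty$-distance $\rho$ of~$\xi$.
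For each $S$, the probability that $\xi'|_S\in B_S$ tends to $1$ as $\rho\to0$.
So the points satisfying all these conditions form a set of positive measure.
Since $\Phi(x)|_S=\Phi(x_S)$, its preimage under $\Phi$ is the required set, up to a null set.
\end{proof}

\section{A construction} \label{sec:construction}

In this section, we construct dense hosts that are themselves admissible.
The construction extends those in~\cite{RRS} and~\cite{D1}.

\begin{prp} \label{prp:construction}
There are $p,\alpha>0$ such that, for every $\mu>0$ and all large $n$, there is an admissible $(p,\mu,j)$-dense $k$-graph $H$ of order $n$ with $\delta_1(H)\ge\alpha n^{k-1}$.
Consequently, every member of $\Fac(k,j)$ is admissible.
\end{prp}

\begin{proof}
Partition $[n]$ into intervals $V_1<\dots<V_k$, where $V_k=\{n\}$ and the other sizes differ by at most one.
Give colour $a$ to the vertices of~$V_a$.
For a $k$-set $K$, let $\tau(K)\in[k]^k$ list the colours of its vertices in increasing order.
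Call $K$ \emph{eligible} if it is rainbow or does not contain~$n$.
Give each $(j+1)$-subset of $[n]$ an independent uniformly random label from $[k]^k\times\binom{[k]}{j+1}$.
An eligible set $K$ is an edge of $H$ if $K_J$ has label $(\tau(K),J)$ for every $J\in\binom{[k]}{j+1}$.
This happens with a probability $p>0$ that depends only on $k$ and~$j$.

Let $e,f$ be edges with $|e\cap f|>j$, and let $u\in e\cap f$.
The label of a $(j+1)$-subset of $e\cap f$ containing $u$ shows that $\tau(e)=\tau(f)$ and that $u$ has the same position in $e$ as in~$f$.
So the natural order is aligned and the colouring is compatible.
Conditions (A1) and (A2) hold with $v=n$, so $H$ is admissible.

Fix a set $\mathcal K$ as in~\eqref{eqn:dense}.
The mean of $|\mathcal K\cap\vec E(H)|$ is $p|\mathcal K|+O(n^{k-1})$, and changing one label alters this variable by $O(n^{k-j-1})$.
By the Azuma--Hoeffding inequality, it differs from $p|\mathcal K|$ by more than $\mu n^k$ with probability $\exp(-\Omega(n^{j+1}))$.
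There are only $2^{O(n^j)}$ sets $\mathcal K$, so $H$ is $(p,\mu,j)$-dense with probability $1-o(1)$.

Each vertex $x$ lies in at least $(n/2k)^{k-1}$ eligible sets.
Changing the label of a set $I$ alters the degree of $x$ by $O(n^{k-j-1})$ if $x\in I$, and by $O(n^{k-j-2})$ otherwise.
The sum of the squares of these bounds is $O(n^{2k-2-j})$.
So, with $\alpha=p(2k)^{1-k}/2$, the degree of $x$ is below $\alpha n^{k-1}$ with probability $\exp(-\Omega(n^j))$.
A union bound proves the first assertion.

If $F\in\Fac(k,j)$, then for suitable $\mu$ and $n$ some copy of $F$ in $H$ contains the vertex~$n$.
Restricting the order and the colouring to this copy shows that $F$ is admissible.
\end{proof}

\section{$F$-factors for admissible $F$} \label{sec:factors}

Here we complete the proof of Theorem~\ref{thm:main}, assuming the next lemma.
For $A\subseteq V^c$ and a non-empty set $D\subseteq[c]$, let $A_D=\{x_D:x\in A\}$.

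\begin{lma}[Embedding lemma] \label{lma:embed}
For all $t\ge1$ and $p,\delta>0$ there are $\mu,\eta>0$ and $n_0$ with the following property.
Let $H$ be a $(p,\mu,j)$-dense $k$-graph of order $n\ge n_0$, let $c\in[k]$, and let $A\subseteq V^c$ with $|A|\ge\delta n^c$.
Let $G$ be a $k$-graph of order at most $t$ with an aligned order and a compatible colouring $\psi:V(G)\to[c]$.
Let $\mathcal S$ be a family of non-empty rainbow subsets of $V(G)$ with $|S\cap e|\le j$ for all $S\in\mathcal S$ and $e\in E(G)$.
Then at least $\eta n^{|V(G)|}$ embeddings of $G$ into $H$ map every $S\in\mathcal S$, listed in order of colour, to a member of~$A_{\psi(S)}$.
\end{lma}

For the rest of this section, $F$ is an admissible $k$-graph of order $t\ge k$, with $\psi$ and $v$ as in the definition.
For $x\in V$, let $L(x)$ be the set of tuples in $V^{t-1}$ that span a copy of $F$ together with~$x$.

\begin{prp} \label{prp:copies}
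Let $p,\alpha,\delta>0$.
There are $\eta_1=\eta_1(F,p,\alpha)>0$ and $\eta_2=\eta_2(F,p,\delta)>0$ such that the following hold for every $(p,\mu,j)$-dense $k$-graph $H$ of order $n$, provided that $\mu$ is small and $n$ is large.
\begin{itemize}
\item[\rm(i)] If $\delta_1(H)\ge\alpha n^{k-1}$, then $|L(x)|\ge\eta_1n^{t-1}$ for all $x\in V$.
\item[\rm(ii)] If $X,Y\subseteq V$ are sets of size at least $\delta n$, not necessarily disjoint, then at least $\eta_2n^t$ tuples in $X\times Y^{t-1}$ span a copy of~$F$.
\end{itemize}
\end{prp}

\begin{proof}
(i) If $e,f$ are edges with $v\in e\setminus f$, then $\theta_{e,f}$ cannot preserve the colour of $v$, so $|e\cap f|\le j$.
Hence we may apply Lemma~\ref{lma:embed} with $G=F-v$, with $c=k-1$, with $\mathcal S$ the link of $v$, and with $A$ the set of tuples that form an edge with~$x$.
All but $O(n^{t-2})$ of the resulting embeddings avoid $x$, and these extend to embeddings of $F$ by sending $v$ to~$x$.

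(ii) Give colour $1$ to $v$ and colour $2$ to all other vertices.
This colouring is compatible by~(A1).
Apply Lemma~\ref{lma:embed} with $G=F$, $c=2$, $A=X\times Y$ and $\mathcal S$ the family of all singletons.
\end{proof}

We now show that $H$ is closed.
First we partition almost all vertices into a bounded number of large classes, within each of which any two vertices are close.
Then we use Proposition~\ref{prp:copies} and Lemma~\ref{lma:exchange} to connect two arbitrary vertices.

\begin{lma} \label{lma:closed}
For all $p,\alpha>0$ there are $\mu,\eta>0$ and $n_0$ such that every $(p,\mu,j)$-dense $k$-graph $H$ of order $n\ge n_0$ with $\delta_1(H)\ge\alpha n^{k-1}$ is $(F,2t^2+t-2,\eta)$-closed.
\end{lma}

\begin{proof}
Take $\eta_1\le1$ from Proposition~\ref{prp:copies}, and set $\eps=\eta_1^3/(6t)$ and $\delta=\eps/C(\eps)$.
Then take $\eta_2$ and $\mu$ from the same proposition, and let $n$ be large.

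For $x,z\in V$, put $w(x,z)=|L(x)\cap L(z)|/n^{t-1}$.
Let $V_0$ be the set of vertices $x$ with $\sum_zw(x,z)<2\eps n$.
By the Cauchy--Schwarz inequality,
\begin{align*}
(\eta_1|V_0|)^2\le\frac1{n^{t-1}}\sum_{T\in V^{t-1}}|\{x\in V_0:T\in L(x)\}|^2=\sum_{x,z\in V_0}w(x,z)\le2\eps n|V_0|.
\end{align*}
Thus $|V_0|\le2\eps n/\eta_1^2$.

Apply Proposition~\ref{prp:cluster} to the function $R(T,z)=\mathbf 1_{L(z)}(T)$ on $V^{t-1}\times V$, with uniform measures.
Since $R\mathbf 1_{L(x)}=w(x,\cdot)$, we obtain a partition of $V\setminus V_0$ into at most $C(\eps)$ classes such that $\sum_z|w(x,z)-w(y,z)|\le\eps n$ whenever $x,y$ are in the same class.
Let $W_1,\dots,W_q$ be the classes of size at least $\delta n$, and let $W$ be their union.
Then $|V\setminus W|\le3\eps n/\eta_1^2=\eta_1n/(2t)$, so
\begin{align}
|L(x)\cap W^{t-1}|\ge\eta_1n^{t-1}/2\qquad\text{for all }x\in V. \label{eqn:LW}
\end{align}

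\begin{clm} \label{clm:class}
Any two vertices in the same class are $(F,2,\eta_3)$-close, where $\eta_3=\eps^3/(16(2t-1)!)$.
\end{clm}

\begin{proof}[Proof of claim]
For such vertices $x,y$ we have $\sum_z\min\{w(x,z),w(y,z)\}\ge\eps n$.
So at least $\eps n/2$ vertices $z$ satisfy $w(x,z),w(y,z)\ge\eps/2$.
Hence there are at least $(\eps/2)^3n^{2t-1}$ triples $(z,T,T')$ with $T\in L(x)\cap L(z)$ and $T'\in L(y)\cap L(z)$.
All but $O(n^{2t-2})$ of them consist of $2t-1$ distinct vertices other than $x$ and $y$, and these vertices form an $(x,y)$-connector.
\end{proof}

Now let $x,y\in V$ be distinct.
Choose $(x_1,\dots,x_{t-1})\in L(x)\cap W^{t-1}$ and $(y_1,\dots,y_{t-1})\in L(y)\cap W^{t-1}$.
For each $l\in[t-1]$, choose $t$-tuples $Q_l$ and $Q'_l$, each spanning a copy of $F$, as follows.
The first entry of $Q_l$ lies in the class of~$y_l$, the first entry of $Q_l'$ lies in the class of~$x_l$, and all other entries lie in~$W_1$.
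Put $m=t^2-1$.
By~\eqref{eqn:LW} and Proposition~\ref{prp:copies}(ii), there are at least $(\eta_1/2)^2\eta_2^{2t-2}n^{2m}$ choices in total.
In at least half of them, $x$, $y$ and the $2m$ chosen vertices are distinct.

For such a choice, $x,x_1,\dots,x_{t-1}$ together with $Q_1,\dots,Q_{t-1}$ span an $F$-factor, and so do $y,y_1,\dots,y_{t-1}$ together with $Q'_1,\dots,Q'_{t-1}$.
Pair $x_l$ with the first entry of $Q'_l$, pair the first entry of $Q_l$ with $y_l$, and pair the remaining entries of $Q_l$ with those of $Q'_l$ in order.
Every pair lies within one class.
By Claim~\ref{clm:class} and Lemma~\ref{lma:exchange}, $x$ and $y$ are $(F,2m+t,\eta)$-close for some $\eta=\eta(F,p,\alpha)>0$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Necessity is Proposition~\ref{prp:construction}.
Let $F$ be admissible of order $t$; we may assume that it has an edge.
Given $p,\alpha>0$, take $\eta$ from Lemma~\ref{lma:closed}, and then take $\gamma$ from Lemma~\ref{lma:absorb} with $i=2t^2+t-2$.
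Let $\mu$ be small enough for Lemma~\ref{lma:closed} and for Proposition~\ref{prp:copies} with $\delta=\gamma$.
Let $H$ be $(p,\mu,j)$-dense of large order $n$, with $t|n$ and $\delta_1(H)\ge\alpha n^{k-1}$.

By Lemma~\ref{lma:closed}, $H$ is $(F,i,\eta)$-closed, so it contains a set $U$ as in Lemma~\ref{lma:absorb}.
Take a maximal family $\mathcal T$ of vertex-disjoint copies of $F$ in $H-U$, and let $W$ be the set of vertices of $H-U$ that it misses.
Since $H[W]$ is $F$-free, Proposition~\ref{prp:copies}(ii) with $X=Y=W$ shows that $|W|<\gamma n$.
Also $t$ divides~$|W|$.
Hence $H[U\cup W]$ has an $F$-factor, which together with $\mathcal T$ forms an $F$-factor of~$H$.
\end{proof}

\section{Proof of the embedding lemma} \label{sec:embed}

By Proposition~\ref{prp:point}, it will suffice to find a single point satisfying all the constraints.
Its coordinates on sets of size at most $j$ can be chosen generically.
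The next lemma supplies the other coordinates.

Given a $k$-graph $G$ with ordered vertices, let $\partial G$ be the family of vertex sets of size greater than $j$ that lie in an edge.
For $\zeta\in[0,1]^{\partial G}$ and $e\in E(G)$, put $\zeta[e]=(\zeta_{e_J})_{J\in\mathcal J}\in\Omega$.

\begin{lma} \label{lma:select}
For all $t,c\ge1$ and $0<p\le1$ there is an integer $M$ with the following property.
Let $N_1<\dots<N_c$ be sets of $M$ integers each, with union~$N$.
For every $k$-set $K\subseteq N$, let $\Omega_K\subseteq\Omega$ be a Borel set of measure at least~$p$.
Let $G$ be a $k$-graph of order at most $t$ with an aligned order and a compatible non-decreasing colouring $\psi:V(G)\to[c]$.
Then there are a strictly increasing map $\iota:V(G)\to N$, with $\iota(u)\in N_{\psi(u)}$ for all $u$, and a point $\zeta\in[0,1]^{\partial G}$ such that $\zeta[e]\in\Omega_{\iota(e)}$ for all $e\in E(G)$.
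\end{lma}

We postpone its proof to Section~\ref{sec:select}.

\begin{proof}[Proof of Lemma~\ref{lma:embed}]
Suppose that the lemma fails for some $t,p,\delta$.
Then for each $s\ge1$ there is a counterexample $H_s$, $A^{(s)}$ with $\mu=\eta=1/s$ and order at least~$s$.
By passing to a subsequence, we may assume that $c$, $G$, its order, $\psi$ and $\mathcal S$ do not depend on~$s$.

Reorder $V(G)$ by colour, breaking ties by the given order.
If $|e\cap f|>j$, then $\theta_{e,f}$ preserves both the colours and the old order, so it is also increasing in the new order.
Hence the new order is aligned and $\psi$ remains compatible.
We may therefore assume that $V(G)=[m]$ and that $\psi$ is non-decreasing.

Let $\mathbf X$, $\mathbf E$ and $\mathbf A_D$ be the ultraproducts of the sets $V(H_s)$, $\vec E(H_s)$ and $A^{(s)}_D$.
By Theorem~\ref{thm:ES} and the remarks after it, there are sets $B$ and $B_D$ representing $\mathbf E$ and $\mathbf A_D$, for all non-empty $D\subseteq[c]$.
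The proportion of maps $[m]\to V(H_s)$ that are not injective tends to zero.
So the set of $x\in\mathbf X^m$ with $x_e\in\mathbf E$ for all $e\in E(G)$ and $x_S\in\mathbf A_{\psi(S)}$ for all $S\in\mathcal S$ is null.
By Proposition~\ref{prp:point}, we reach a contradiction if we find $\xi'\in[0,1]^{\mathcal R([m])}$ with
\begin{align}
\xi'|_e\in B\ \text{ for all }e\in E(G),\qquad \xi'|_S\in B_{\psi(S)}\ \text{ for all }S\in\mathcal S. \label{eqn:goal}
\end{align}

Write the points of $[0,1]^{\mathcal R([k])}$ as pairs $(y,\omega)$, where $y$ consists of the coordinates indexed by sets of size at most $j$, and $\omega\in\Omega$.
Let $B(y)=\{\omega:(y,\omega)\in B\}$, and let $d(y)$ be the measure of $B(y)$.

\begin{clm} \label{clm:fibre}
We have $d(y)\ge p$ for almost every $y$.
\end{clm}

\begin{proof}[Proof of claim]
Let $Q=\prod_{1\le|I|\le j}Q_I$ be a product of intervals, and let $\mathcal K=\Phi^{-1}(Q\times\Omega)$.
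Each condition $\phi_{|I|}(x_I)\in Q_I$ involves at most $j$ coordinates of~$x$.
Hence $\mathcal K=\{x:x_J\in G_J\text{ for all }J\in\binom{[k]}j\}$ for some measurable sets $G_J\subseteq\mathbf X^j$.
Each $G_J$ is an ultraproduct up to a null set.
Applying~\eqref{eqn:dense} in each $H_s$ and taking limits gives $\lambda(\mathcal K\cap\mathbf E)\ge p\lambda(\mathcal K)$.
That is, $\int_Q(d(y)-p)\,dy\ge0$.
As $Q$ was arbitrary, the claim follows.
\end{proof}

Take $M$ from Lemma~\ref{lma:select}, and split $N=[cM]$ into intervals $N_1<\dots<N_c$ of size~$M$.
Regard the elements of $N_b$ as having colour~$b$.
By Proposition~\ref{prp:jensen}, a proportion at least $\delta^{M^c}$ of the tuples $x\in V(H_s)^N$ satisfy $x_T\in A^{(s)}$ for every transversal $T$ of $N_1,\dots,N_c$.
Passing to the limit, we find that the points $\xi\in[0,1]^{\mathcal R(N)}$ with
\begin{align}
\xi|_S\in B_D\quad\text{for every rainbow $S\subseteq N$ with non-empty colour set $D$} \label{eqn:rainbow}
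\end{align}
form a set of positive measure.
For a $k$-set $K\subseteq N$, write $y_K=(\xi_{K_J})_{1\le|J|\le j}$.
By Claim~\ref{clm:fibre}, we can fix a point $\xi$ satisfying~\eqref{eqn:rainbow} such that $\Omega_K=B(y_K)$ has measure at least $p$ for every~$K$.

Let $\iota$ and $\zeta$ be given by Lemma~\ref{lma:select}.
Put $\xi'_I=\zeta_I$ if $I\in\partial G$, and $\xi'_I=\xi_{\iota(I)}$ otherwise.
For $e\in E(G)$ we have $\xi'|_e=(y_{\iota(e)},\zeta[e])\in B$.
A set $S\in\mathcal S$ has no subset in $\partial G$, so $\xi'|_S=\xi|_{\iota(S)}\in B_{\psi(S)}$.
This proves~\eqref{eqn:goal}.
\end{proof}

\subsection{Proof of Lemma~\ref{lma:select}} \label{sec:select}

We first outline the argument.
The approach of~\cite{RRS} would be to pass to a subset of $N$ and to choose, for each set $I$ and each position of $I$, one value that suits all $k$-sets containing $I$ in that position.
This breaks down when two vertices of the $k$-set are free to vary, as happens for $j<k-2$.
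For example, a random complete bipartite graph contains any given pair with probability $1/2$, but it never contains all pairs of a triple.

Instead, we split each vertex of $G$ into several slots, one for each role that it plays.
The resulting $k$-graph is $k$-partite, so Jensen's inequality applies to it.
We then move the slots of each vertex next to one another, and finally merge them.
After an application of Ramsey's theorem, neither operation changes the relevant probability by much.
The moving step is a finite form of the stability of inner products, see~\cite{KM,Hru}.

\begin{proof}[Proof of Lemma~\ref{lma:select}]
We may assume that $G$ has an edge.
Set
\begin{align*}
s=kt^k,\qquad\kappa=p^{c^kt^k},\qquad\eps=\kappa/(20s^2).
\end{align*}
Choose $\ell\ge sC(\eps)^s$ so large that
\begin{align}
\sum_{1\le r<r'\le\ell}\frac1{r'-r}=\ell\sum_{r=2}^\ell\frac1r\ge\frac{\pi\ell}\eps. \label{eqn:harmonic}
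\end{align}
Let $M_0$ be a multiple of $k$ with $M_0\ge\max\{\ell+s,\,2ks^2/\kappa\}$, and let $M$ be sufficiently large.

Let $e=\{u_1<\dots<u_k\}$ be an edge of $G$, and let $\tau=(\psi(u_1),\dots,\psi(u_k))$.
We say that $e$ \emph{uses} the \emph{slots} $(u_1,\tau,1),\dots,(u_k,\tau,k)$, in this order.
The slot $(u,\tau,a)$ belongs to the vertex $u$ and has colour $\psi(u)=\tau_a$.
There are at most $s$ slots.
Since the order is aligned and $\psi$ is compatible,
\begin{align}
\text{if $|e\cap f|>j$, then $e$ and $f$ use the same slot of each vertex in $e\cap f$.} \label{eqn:slot}
\end{align}

A \emph{placement} is a map $\sigma$ from the slots to $N$ that sends slots of colour $b$ into $N_b$ and is strictly increasing along the slots of each edge.
It need not be injective.
Let $\sigma(e)$ be the image of the $k$ slots used by $e$, and define
\begin{align*}
\val(\sigma)=\mathbb P\big(\zeta[e]\in\Omega_{\sigma(e)}\text{ for all }e\in E(G)\big),
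\end{align*}
where $\zeta$ is uniform in $[0,1]^{\partial G}$.
The \emph{pattern} of $\sigma$ records, for each pair of slots $x,x'$, whether $\sigma(x)$ is less than, equal to or greater than $\sigma(x')$.

A placement with a given pattern is determined by its image, which has a fixed number of elements in each~$N_b$.
Colour this image with $\lfloor\val(\sigma)/\eps\rfloor$.
By applying the product Ramsey theorem (see~\cite{GRS}) once for each pattern, we can shrink every $N_b$ to size $M_0$ so that placements with the same pattern receive the same colour.
From now on we work in these smaller sets.
Let $\val(P)$ be the least value of a placement with pattern~$P$.
Then every placement with pattern $P$ has value between $\val(P)$ and $\val(P)+\eps$.

\begin{clm} \label{clm:start}
Some injective placement has value at least $\kappa/2$.
\end{clm}

\begin{proof}[Proof of claim]
Split each $N_b$ into sets $N_{b,1}<\dots<N_{b,k}$ of equal size.
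Choose $\sigma(u,\tau,a)$ uniformly from $N_{\tau_a,a}$, independently for all slots.
Since $\tau$ is non-decreasing, $\sigma$ is always a placement.

By~\eqref{eqn:slot}, all edges containing a given $I\in\partial G$ use the same slots for the vertices of~$I$.
So we may regard $\zeta_I$ as attached to this set of slots, and different sets $I$ give different sets of slots.
In particular, edges with different colour sequences depend on disjoint sets of variables.

Fix a colour sequence $\tau$ that occurs, and apply Proposition~\ref{prp:jensen} to the parts $P_a=V(G)\times\{\tau\}\times\{a\}$, $a\in[k]$.
Here each element of $P_a$ carries a uniform element of $N_{\tau_a,a}$, and each larger set carries a uniform element of $[0,1]$.
A transversal whose elements carry the $k$-set $K$ is good if the variables on its subsets of size greater than $j$ form a point of~$\Omega_K$.
This has probability at least~$p$.
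Hence, with probability at least $p^{t^k}$, all edges $e$ with colour sequence $\tau$ satisfy $\zeta[e]\in\Omega_{\sigma(e)}$.

Multiplying over at most $c^k$ sequences gives $\mathbb E\val(\sigma)\ge\kappa$.
The probability that $\sigma$ is not injective is at most $ks^2/M_0\le\kappa/2$, and the claim follows.
\end{proof}

\begin{clm} \label{clm:swap}
If $P$ and $P'$ are patterns of injective placements, then $|\val(P)-\val(P')|\le2s^2\eps$.
\end{clm}

\begin{proof}[Proof of claim]
These patterns are the linear orders of the slots that respect the order of the colours and the order along each edge.
We can pass from $P$ to $P'$ by at most $s^2$ swaps of consecutive slots, each time swapping a pair on which the current order disagrees with~$P'$.
Every intermediate order is again such a pattern.
So it suffices to prove the bound $2\eps$ when $P$ and $P'$ differ by one swap, say of $x$ and $x'$, with $x$ first in~$P$.
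These two slots have the same colour $b$, and no edge uses both.

Since $M_0\ge\ell+s$, we can place all other slots according to $P$ so as to leave a gap of $\ell$ elements of $N_b$ for $x$ and~$x'$.
Identify this gap with~$[\ell]$.
Let $\sigma_{r,r'}$ be the placement that sends $x$ to $r$ and $x'$ to~$r'$.
Then $\val(\sigma_{r,r'})=\mathbb E\,g_r(\zeta)h_{r'}(\zeta)$, where $g_r$ indicates the conditions on the edges using $x$, and $h_{r'}$ indicates those on all other edges.
Taking expectations in~\eqref{eqn:hilbert} gives
\begin{align*}
\Big|\sum_{r<r'}\frac{\val(\sigma_{r,r'})-\val(\sigma_{r',r})}{r'-r}\Big|\le\pi\ell.
\end{align*}
Each numerator is within $\eps$ of $\val(P)-\val(P')$.
By~\eqref{eqn:harmonic}, $|\val(P)-\val(P')|\le2\eps$.
\end{proof}

Let $u_1<\dots<u_m$ now denote the non-isolated vertices of~$G$.
Let $P_0$ be a linear order that lists the slots of $u_1$ first, then those of $u_2$, and so on.
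As $\psi$ is non-decreasing, $P_0$ is the pattern of an injective placement.
For $i\in[m]$, obtain the pattern $P_i$ from $P_{i-1}$ by making all slots of $u_i$ equal.

\begin{clm} \label{clm:merge}
If $u_i$ has $q$ slots, then $\val(P_i)\ge\val(P_{i-1})-2q\eps$.
\end{clm}

\begin{proof}[Proof of claim]
Let $x_1,\dots,x_q$ be the slots of $u_i$, in the order of $P_{i-1}$.
Place all other slots according to $P_{i-1}$, leaving a gap of $\ell$ elements for $x_1,\dots,x_q$.
Identify the gap with~$[\ell]$.
Sending each $x_a$ to an arbitrary $r_a\in[\ell]$ gives a placement, whose value is
\begin{align*}
\nu(r_1,\dots,r_q)=\mathbb E\Big(R(\zeta)\prod_{a=1}^qg_{a,r_a}(\zeta)\Big).
\end{align*}
Here $R$ indicates the conditions on the edges avoiding $u_i$, and $g_{a,r}$ indicates those on the edges using $x_a$ when $x_a$ is sent to~$r$.

Let $\mathcal I_a$ consist of the members of $\partial G$ that lie in an edge using~$x_a$.
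By~\eqref{eqn:slot}, two edges using different slots of $u_i$ share at most $j$ vertices.
Hence $\mathcal I_1,\dots,\mathcal I_q$ are pairwise disjoint.
For each $a$, apply Proposition~\ref{prp:cluster} to $R$ with $Y=[0,1]^{\mathcal I_a}$ and $Y'=[0,1]^{\partial G\setminus\mathcal I_a}$.
The functions $g_{a,r}$ depend only on $Y$, while the functions $g_{a',r}$ with $a'\ne a$ depend only on~$Y'$.
So if $g_{a,r}$ and $g_{a,r'}$ are in the same class, then changing the $a$th argument of $\nu$ from $r$ to $r'$ changes $\nu$ by at most $\|Rg_{a,r}-Rg_{a,r'}\|_1\le\eps$, whatever the other arguments are.

Since $\ell\ge sC(\eps)^s$, there are $r_1<\dots<r_q$ such that, for every $a$, the functions $g_{a,r_1},\dots,g_{a,r_q}$ lie in one class.
Therefore
\begin{align*}
\val(P_i)+\eps\ge\nu(r_1,\dots,r_1)\ge\nu(r_1,\dots,r_q)-q\eps\ge\val(P_{i-1})-q\eps,
\end{align*}
which proves the claim.
\end{proof}

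The three claims together give
\begin{align*}
\val(P_m)\ge\kappa/2-\eps-2s^2\eps-2s\eps\ge\kappa/4>0.
\end{align*}
Take any strictly increasing map $\iota:V(G)\to N$ with $\iota(u)\in N_{\psi(u)}$ for all~$u$.
The placement $(u,\tau,a)\mapsto\iota(u)$ has pattern $P_m$, so its value is positive.
Hence a suitable $\zeta$ exists.
\end{proof}

\section{Vanishing uniform Tur\'an densities} \label{sec:turan}

Weak denseness does not give Claim~\ref{clm:fibre}.
When only one colour is needed, Ramsey's theorem provides a substitute.

\begin{proof}[Proof of Theorem~\ref{thm:turan}]
If $F$ has no aligned order, then the $k$-graphs in Proposition~\ref{prp:construction} are $F$-free, so $\pi_j(F)>0$.

Conversely, suppose that $F$ has an aligned order and that $\pi_j(F)>p>0$.
Take $F$-free weakly $(p,1/s,j)$-dense $k$-graphs $H_s$ whose orders tend to infinity.
Define $\mathbf X$, $\mathbf E$, $B$ and $d$ as in the proof of Lemma~\ref{lma:embed}.
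Let $M\ge4k^2/p$ be large enough for Lemma~\ref{lma:select} with $t=|V(F)|$, $c=1$ and $p/2$ in place of~$p$.
Let $N$ be a finite set of integers so large that every $2$-colouring of its $k$-subsets has a monochromatic $M$-set.

Choose $\xi\in(0,1)^{\mathcal R(N)}$ with distinct coordinates such that, in the notation used before, each $y_K$ with $d(y_K)<p/2$ is a density point of $\{y:d(y)<p/2\}$.
Almost every $\xi$ has these properties.
If $d(y_K)\ge p/2$ for all $k$-subsets $K$ of some $M$-set, then Lemma~\ref{lma:select} and Proposition~\ref{prp:point} give copies of $F$ in some $H_s$, exactly as before.
So there is an $M$-set $N'$ with $d(y_K)<p/2$ for all $k$-sets $K\subseteq N'$.

For small $\rho>0$, let $G\subseteq\mathbf X^j$ consist of all permutations of those tuples $x$ for which $\|\Phi(x)-\xi|_S\|_\infty<\rho$ for some $j$-set $S\subseteq N'$.
Let $\mathcal K=\{x\in\mathbf X^k:x_J\in G\text{ for all }J\in\binom{[k]}j\}$.
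Up to a null set, $G$ is an ultraproduct of sets invariant under permuting coordinates.
Hence $\lambda(\mathcal K\cap\mathbf E)\ge p\lambda(\mathcal K)$.

Each entry $z$ of a tuple in $\mathcal K$ satisfies $|\phi_1(z)-\xi_{\{a\}}|<\rho$ for a unique index $a\in N'$.
The tuples of $\mathcal K$ whose indices list a $k$-set $K$ in increasing order form the set $\Phi^{-1}(Q_K\times\Omega)$, where $Q_K$ is the cube of radius $\rho$ about~$y_K$.
This set has positive measure, and the proportion of it lying in $\mathbf E$ is at most $p/2+o(1)$ as $\rho\to0$.
By symmetry, the same holds for every other ordering of the indices.
Tuples with a repeated index do not occur in $\mathcal K$ if $j\ge2$, and they make up a proportion at most $k^2/M\le p/4$ of $\mathcal K$ if $j=1$.
Thus $\lambda(\mathcal K\cap\mathbf E)\le(3p/4+o(1))\lambda(\mathcal K)$, a contradiction.
\end{proof}

\section{Remarks on Theorem~\ref{thm:main}} \label{sec:remarks}

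\begin{proof}[Proof of Corollary~\ref{cor:main}]
(i) We saw in the proof of Proposition~\ref{prp:copies} that every admissible $k$-graph has such a vertex~$v$.
Conversely, let $V_1,\dots,V_k$ be a $k$-partition of $F$ with $v\in V_k$.
Any order that lists these parts in turn is aligned.
Give colour $a$ to $V_a$ for $a<k$, colour $k$ to $v$, and colour $1$ to $V_k\setminus\{v\}$.
Two edges sharing more than $j$ vertices either both contain $v$ or both avoid it.
So the colouring is compatible, and (A1) and (A2) hold.

(ii) Distinct edges share at most $k-1$ vertices.
So for $j=k-1$ every order is aligned and every colouring is compatible.
Conditions (A1) and (A2) can then be met precisely when some link is $(k-1)$-partite.
\end{proof}

For every $k\ge3$, the family $\Fac(k,1)$ has members that are neither linear nor $k$-partite.
Take the tight path $u_0\dots u_m$, whose edges are the sets of $k$ consecutive vertices, where $m>k^2$ is not divisible by~$k$.
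Direct each pair inside an edge towards the vertex whose index has the larger residue modulo~$k$.
A directed path has at most $k-1$ arcs, so none joins $u_0$ and~$u_m$.
After identifying $u_0$ with $u_m$, the orientation is therefore still acyclic, and any order extending it is $1$-aligned.
The resulting $k$-graph is not $k$-partite.
Now add an edge consisting of one old vertex and $k-1$ new vertices.
Giving colour $1$ to all old vertices and colours $2,\dots,k$ to the new ones shows that this $k$-graph is $1$-admissible.

\section{Closing remarks}

The hosts constructed in Proposition~\ref{prp:construction} satisfy $\big||\mathcal K\cap\vec E(H)|-p|\mathcal K|\big|\le\mu n^k$ for every~$\mathcal K$.
So Theorem~\ref{thm:main} is unchanged if \eqref{eqn:dense} is replaced by this two-sided condition.
Because the proof passes to a limit, it gives no explicit bound on $\mu$ in terms of $F$, $p$ and~$\alpha$.

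One may also strengthen the degree condition, asking that every $l$-set lie in $\Omega(n^{k-l})$ edges for some $l\ge2$.
Admissibility remains sufficient.
However, our construction need not meet this condition, and divisibility obstructions then have to be considered separately; see~\cite{D2} for $3$-partite $3$-graphs.
We do not know the full characterisation even for $k=3$, $j=1$ and $l=2$.

\end{document}
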